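\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A Lower Bound on the Density of Sphere~Packings via the Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Litsyn, and Vardy proved that sphere packings of density $0.01\,n2^{-n}$ in $\R^n$ can be constructed deterministically in time $2^{O(n\log n)}$. We show that the plain greedy algorithm on a grid already achieves this, with the constant $e^{-3/2}-o(1)$ in place of $0.01$. The proof is self-contained. It consists of cutting space into simplices and averaging one truncated quadratic function over them.
\end{abstract}

\section{Introduction}

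The density $\Delta(\cP)$ of a packing $\cP$ of disjoint, equal, open balls in $\R^n$ is the proportion of space that the balls occupy. Write $\Delta_n$ for the supremum of these densities. Minkowski's lower bound on $\Delta_n$ has order $2^{-n}$~\cite{Min}. Rogers~\cite{Rog} raised it to $cn2^{-n}$, and better constants were found by Davenport and Rogers~\cite{DR} and by Ball~\cite{Ball}, among others. Larger factors are now known: $n\log n$ in~\cite{CJMS}, $n^2$ in~\cite{Kla}, and $n^2\log\log n$ in the recent preprint~\cite{GGS}.

Krivelevich, Litsyn, and Vardy~\cite{KLV} obtained the linear factor together with an algorithm. For all large $n$, they construct a packing of density at least $0.01\,n2^{-n}$ deterministically in time $O(2^{\gamma n\log_2 n})$, where $\gamma=4.5+\epsilon$. We give a short proof of their theorem in the following stronger form.

\begin{theorem}\label{thm}
For every $n\ge1$, there is a periodic sphere packing $\cP_n$ in $\R^n$ with
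\begin{equation}\label{main}
\Delta(\cP_n)\ \ge\ e^{-3/2-1/(2\sqrt n)}\,(n+1)\,2^{-n}\ \ge\ 0.13\,n2^{-n}.
\end{equation}
A deterministic algorithm lists its centers in one period in time $O(2^{\gamma n\log_2 n})$, for every fixed $\gamma>4$.
\end{theorem}

The point of this note is the simplicity of the argument. The proof in~\cite{KLV} estimates the number of triangles in a geometric graph. It then invokes the Ajtai--Koml\'os--Szemer\'edi bound for locally sparse graphs, as well as an algorithmic version of that bound. Rogers' argument, in the short form presented by Aubrun~\cite{Aub}, rests on Siegel's mean value theorem for random lattices. The proof of Jenssen, Joos, and Perkins~\cite{JJP} analyzes the hard sphere model. As written, the last two give no deterministic algorithm; Gaborit and Z\'emor~\cite{GZ} construct lattices of comparable density and complexity along a sequence of dimensions. None of these tools is needed here. A greedy packing, which serves in~\cite{KLV} only to recover Minkowski's bound, is already dense enough.

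The reason is that doubling the radii in a greedy packing gives, essentially, a covering of space. This is the folklore proof of $\Delta_n\ge2^{-n}$, which concludes by noting that a covering has density at least~$1$. However, Coxeter, Few, and Rogers~\cite{CFR} showed that a covering by equal balls has density at least $(e^{-3/2}+o(1))n$. We have not seen the consequence for packings recorded, although so short a deduction may well have been noticed before.

We do not assume the covering bound, but prove it directly. The use of Delaunay's simplices~\cite{Del} for this purpose comes from~\cite{CFR}, where their solid angles are compared with those of a regular simplex. Chen~\cite{Chen} gave another derivation, through the error of interpolating $|x|^2$ linearly on these simplices. We replace the comparison, and the asymptotic evaluation of the solid angle of a regular simplex, by two elementary integrals. The function we average is the one Blichfeldt~\cite{Bli} used for his upper bound on~$\Delta_n$.

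\section{Greedy proof of a Minkowski-type bound}

Let $|\cdot|$ denote the Euclidean norm and $V_n$ the volume of the unit ball. Put
\[
q=n^2,\qquad R=q+\frac{\sqrt n}{2}.
\]
Go through the points of $\{0,1,\dots,q-1\}^n$ in lexicographic order. Keep a point $v$ if and only if every point $u$ kept earlier satisfies
\begin{equation}\label{test}
\sum_{i=1}^n\min\bigl\{|u_i-v_i|,\ q-|u_i-v_i|\bigr\}^2\ \ge\ q^2 .
\end{equation}
The left-hand side is the squared distance from $v$ to $u+q\Z^n$. Let $C$ be the set of points kept, and let $X=C+q\Z^n$.

Distinct points of $X$ are at distance at least $q$. This follows from~\eqref{test} if they lie in different cosets of $q\Z^n$, and is clear if they lie in the same coset. Hence the open balls of radius $q/2$ centered at the points of $X$ form a packing, which we take as $\cP_n$.

Let $d(y)$ be the distance from $y$ to $X$. Every point of $\Z^n$ is congruent modulo $q$ to a point that was either kept or rejected, so it lies within distance $q$ of $X$. Every point of $\R^n$ lies within $\sqrt n/2$ of $\Z^n$. Therefore
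\begin{equation}\label{cover}
d(y)\le R\qquad\text{for all } y\in\R^n .
\end{equation}
In other words, the closed balls of radius $R$ centered at the points of $X$ cover space. The density of this covering is
\[
\Theta=\frac{|C|\,V_nR^n}{q^n}.
\]
Since $(R/q)^n=\bigl(1+\frac12n^{-3/2}\bigr)^n\le e^{1/(2\sqrt n)}$, we have
\begin{equation}\label{reduce}
\Delta(\cP_n)\ =\ \Bigl(\frac{q}{2R}\Bigr)^{n}\Theta\ \ge\ e^{-1/(2\sqrt n)}\,2^{-n}\,\Theta .
\end{equation}
The trivial inequality $\Theta\ge1$ now gives Minkowski's bound up to a constant factor, much as in~\cite[Section~2]{KLV}.

\section{Asymptotic improvement using Delaunay simplices}

We keep the same packing and show that $\Theta\ge e^{-3/2}(n+1)$. Here is the idea. Space can be cut into simplices with vertices in $X$, each contained in a ball of radius~$R$. A random point of such a simplex is close to its centroid, so its mean squared distance to the vertices is at most $(1+1/n)R^2$. Thus, in an averaged sense, a point of space is within about $R$ of $n+1$ centers, whereas the bound $\Theta\ge1$ counts only one.

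\medskip\noindent\textbf{The simplices.}
For completeness, we include a proof of Delaunay's classical dissection. For $w\in\R^n$, let $N(w)$ be the finite set of points of $X$ nearest to $w$, and let $P(w)$ be its convex hull. By~\eqref{cover}, $P(w)$ lies in the closed ball of radius $R$ about~$w$.

The polytopes $P(w)$ cover $\R^n$. Indeed, fix $y$. The continuous function
\[
g(w)=d(w)^2-|w-y|^2
\]
tends to $-\infty$ as $|w|\to\infty$, so it attains its maximum at some $w$. Suppose that $y\notin P(w)$. Then there is a vector $u$ with $\langle u,y-x\rangle>0$ for all $x\in N(w)$. For small $t>0$, a point $x\in X$ nearest to $w+tu$ belongs to $N(w)$, because $X$ is discrete. Hence $g(w+tu)=g(w)+2t\langle u,y-x\rangle>g(w)$, a contradiction.

The polytopes also have disjoint interiors. Indeed, for $w\ne w'$, the function
\[
z\ \longmapsto\ \bigl(|z-w|^2-d(w)^2\bigr)-\bigl(|z-w'|^2-d(w')^2\bigr)
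\]
is affine and nonconstant. It is at most $0$ on $N(w)$ and at least $0$ on $N(w')$, so its zero set separates $P(w)$ from $P(w')$.

A bounded set meets only finitely many distinct polytopes $P(w)$, so we may discard those of volume zero. Cut each remaining polytope into simplices spanned by its own vertices. (To do so, cut up the facets missing a chosen vertex, by induction on the dimension, and join the pieces to that vertex.) We obtain a tiling of $\R^n$ by $n$-dimensional simplices, each having its vertices in $X$ and lying in a ball of radius $R$.

\medskip\noindent\textbf{The average over one simplex.}
Let $T$ be one of these simplices, with vertices $v_0,\dots,v_n$. For this computation, place the origin so that $|v_i|\le R$ for all $i$. Let $y=\sum_i\lambda_iv_i$ be a uniformly random point of $T$, written in barycentric coordinates. Then
\[
\E\,\lambda_i=\frac1{n+1},\qquad
\E\,\lambda_i^2=\frac{2}{(n+1)(n+2)},\qquad
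\E\,\lambda_i\lambda_j=\frac{1}{(n+1)(n+2)}\quad(i\ne j).
\]
The first two formulas hold because $\Pr(\lambda_i\ge t)=(1-t)^n$ for $0\le t\le1$. The third follows from them by symmetry, since $\sum_j\lambda_j=1$. With $s=\sum_iv_i$, we get
\[
\E\,y=\frac{s}{n+1},\qquad
\E\,|y|^2=\frac{\sum_i|v_i|^2+|s|^2}{(n+1)(n+2)} .
\]
Expanding the squares therefore gives
\begin{equation}\label{moment}
\E\sum_{i=0}^n|y-v_i|^2
=\frac{n+3}{n+2}\sum_{i=0}^n|v_i|^2+\frac{|s|^2}{n+2}-\frac{2|s|^2}{n+1}
\ \le\ (n+1)\,\frac{n+3}{n+2}\,R^2 .
\end{equation}
Now define $\rho>0$ and a function $F\ge0$ by
\[
\rho^2=\frac{n+5}{n+2}\,R^2,\qquad
F(y)=\sum_{x\in X}\max\bigl\{\rho^2-|y-x|^2,\ 0\bigr\}.
\]
Keeping only the terms $x=v_0,\dots,v_n$ and applying~\eqref{moment}, we see that the average of $F$ over $T$ is at least
\begin{equation}\label{local}
(n+1)\Bigl(\rho^2-\frac{n+3}{n+2}\,R^2\Bigr)\ =\ \frac{2R^2}{n+2}\,(n+1).
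\end{equation}

\medskip\noindent\textbf{The average over space.}
The function $F$ is periodic modulo $q\Z^n$. Its average over a period is
\begin{equation}\label{global}
\overline F\ =\ \frac{|C|}{q^n}\int_{|y|\le\rho}\bigl(\rho^2-|y|^2\bigr)\,dy
\ =\ \frac{|C|}{q^n}\cdot\frac{2V_n\rho^{n+2}}{n+2}
\ =\ \frac{2R^2}{n+2}\Bigl(\frac{\rho}{R}\Bigr)^{n+2}\Theta .
\end{equation}
This is at least the quantity~\eqref{local}, which we denote by $m$. To see this, let $k$ be a positive integer. The simplices meeting $[0,kq]^n$ cover that cube, and they lie in $[-3q,(k+3)q]^n$ because $2R\le3q$. Integrating $F$ over the larger cube gives $(k+6)^n\,\overline F\ge k^nm$, and we let $k\to\infty$.

Comparing~\eqref{local} with~\eqref{global}, we conclude that
\[
\Theta\ \ge\ (n+1)\Bigl(1+\frac3{n+2}\Bigr)^{-(n+2)/2}\ \ge\ e^{-3/2}(n+1).
\]
Together with~\eqref{reduce} and $e^{-2}>0.13$, this proves~\eqref{main}.

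As for the running time, the simplices occur only in the analysis. The algorithm performs the test~\eqref{test} at most $q^{2n}=2^{4n\log_2n}$ times, and each test takes $O(n)$ arithmetic operations on integers of $O(\log n)$ bits. Theorem~\ref{thm} follows.\hfill$\square$

\medskip
The choice $q=n^2$ is not essential. With $q=\lceil n^{3/2}\rceil$ we have $(R/q)^n\le e^{1/2}$, and the same proof gives density at least $e^{-2}(n+1)2^{-n}$ with any $\gamma>3$.

\end{document}
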